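\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[Stochastic parabolicity: a short proof]{Why does the stochastic parabolicity condition depend on $p$ but not on $q$? A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


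\begin{abstract}
We consider the heat equation on the torus $\T$ with the multiplicative noise $2(\alpha D+\beta|D|)u\,dW$. Brze\'zniak and Veraar showed that it is well-posed in $L^p(\Omega;L^q(\T))$ when $2\alpha^2+2\beta^2(p-1)<1$, and ill-posed when the reverse strict inequality holds. We give a short proof. All estimates in the well-posedness theorem come from one pathwise bound for dyadic frequency blocks, which needs only M.~Riesz's theorem and the maximal inequality for positive supermartingales. The proof also extends the maximal estimate in the trace space to all $p,q\in(1,\infty)$. For the example of ill-posedness we determine exactly which Sobolev norms blow up. This corrects the original statement in a range of negative smoothness.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $W$ be a real standard Brownian motion and let $\alpha,\beta\in\R$. On the torus $\T=\R/2\pi\Z$ we study the problem
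\begin{equation}\label{eq:SPDE}
\left\{
\begin{aligned}
dU(t)+AU(t)\,dt&=2BU(t)\,dW(t), \qquad t\in\R_+,\\
U(0)&=u_0,
\end{aligned}
\right.
\end{equation}
where $A=-\Delta$, $B=\alpha D+\beta|D|$, $D=\partial/\partial x$ and $|D|=(-\Delta)^{1/2}$. Throughout, $p\in(1,\infty)$ is the exponent of integrability in $(t,\omega)$ and $q\in(1,\infty)$ is the exponent in $x$. We put
\[
\kappa=1-2\alpha^2-2\beta^2(p-1).
\]
For $p=2$, the inequality $\kappa>0$ is the classical stochastic parabolicity condition of the variational theory, see \cite{KR}. For $\beta=0$ it is the condition of Krylov's $L^p$-theory \cite{Kry}.

\subsection{Known results}
The main result of Brze\'zniak and Veraar \cite[Theorem 5.1]{BV} says that, whatever the value of $q$,
\begin{itemize}
\item if $\kappa>0$, then \eqref{eq:SPDE} is well-posed in $L^p(\Omega;H^{s,q}(\T))$ for all $s\in\R$, with maximal regularity estimates;
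\item if $\kappa<0$, then for some smooth $u_0$ the $p$-th moment of the solution explodes in finite time.
\end{itemize}
Their proof of the first part has four components. The symbol of the solution operator is factorized and recentred at a random frequency, and two of the factors are estimated by the Marcinkiewicz multiplier theorem. The integral in time is handled by real interpolation. The stochastic integrability of $BU$ is recovered from the equation through a separate criterion \cite[Lemma A.4]{BV}. Finally, continuity in the trace space is deduced from the stochastic maximal regularity theory of \cite{NVW12}. This last step rests on the $H^\infty$-calculus, and requires $q\geq2$ and $p>2$, or $p=q=2$.

Conditions depending on $p$ have since been studied for systems \cite{KL,DLZ}, for higher order equations \cite{WD} and in the variational setting \cite{NS,GHV}. In particular, \cite{GHV} treats \eqref{eq:SPDE} with $\alpha=0$ by It\^o's formula for $\|U\|_{L^2}^p$, which gives energy estimates for $q=2$ and $p\geq2$. The $L^p(L^q)$-theory of \cite{AV} concerns differential operators $B$ and $p,q\geq 2$. We know of no proof for all $p$ and $q$ other than the original one.

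\subsection{New considerations}
As in \cite{BV}, we start from the explicit solution. The symbol of $B$ is $b(\xi)=\beta|\xi|+i\alpha\xi$, and the equation multiplies the $n$-th Fourier coefficient of $u_0$ by $m(t,n)$, where
\[
m(t,\xi)=\exp\big(2b(\xi)W(t)-(\xi^2+2b(\xi)^2)t\big),\qquad \xi\in\R.
\]
Since $1+2\beta^2-2\alpha^2=\kappa+2p\beta^2$ and $\E e^{aW(t)}=e^{a^2t/2}$, one has
\begin{equation}\label{eq:moment}
|m(t,\xi)|=e^{2\beta|\xi|W(t)-(\kappa+2p\beta^2)\xi^2t},\qquad
\|m(t,\xi)\|_{L^p(\Omega)}=e^{-\kappa\xi^2t}.
\end{equation}
Thus the condition can be read off from a single Fourier mode, on which $q$ plays no role. Ill-posedness for $\kappa<0$ follows at once.

For $\kappa>0$ the idea is to \emph{take the supremum over time first}, one frequency at a time. By Brownian scaling, the law of this supremum does not depend on the frequency. Summation by parts then shows that the solution operator $S(t)$ satisfies
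\begin{equation}\label{eq:introblock}
\Big\|\sup_{t\geq0}e^{\kappa 4^jt/2}|S(t)f|\Big\|_{L^q(\T)}\leq CZ_j\|f\|_{L^q(\T)},
\qquad \sup_j\E Z_j^p<\infty,
\end{equation}
whenever $f$ has frequencies in $2^j\leq|n|<2^{j+1}$. The regularity estimate, the stochastic integrability and the continuity in the trace space all follow by summing \eqref{eq:introblock} over $j$, path by path. None of the four components above is needed, and the restrictions on $p$ and $q$ in the trace estimate disappear.

\subsection{Additional remarks}
One clause of \cite[Theorems 4.1 and 5.1]{BV} has to be corrected (we refer to the arXiv version). For $\kappa<0$ and $u_0=\sum_{n\neq0}e^{-n^2}e^{inx}$, it asserts that the $L^p(\Omega;H^{s,q}(\T))$-norm of $U(t)$ is unbounded as $t\uparrow\tau=-1/\kappa$, for every $s\in\R$. However, by \eqref{eq:moment} and the triangle inequality this norm is at most $\sum_n(1+n^2)^{s/2}$, which is finite for $s<-1$. In Theorem \ref{thm:sharp} we prove both blow-up assertions of \cite{BV} for exactly those $s$ for which they are true, including all $s\geq0$. We also show that they hold for every $s$, with the same $\tau$, for a slightly different smooth $u_0$.

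The tools we use are classical. The solution formula and the above initial value are taken from \cite{BV}. Bounding a multiplier by its variation through M.~Riesz's theorem is Stechkin's argument, see \cite{EG}. The estimate \eqref{eq:introblock} is a random version of the decay of the heat flow on dyadic blocks, and we sum it as in the deterministic case, cf.\ \cite[Lemma 2.4 and Theorem 2.34]{BCD}. The tail bound for Brownian motion with negative drift and the Cameron--Martin shift are standard as well.

\subsection{Organization}
\begin{itemize}
\item Section \ref{sec:pre} fixes the notation and the notion of solution.
\item Section \ref{sec:well} contains the proof of well-posedness for $\kappa>0$.
\item Section \ref{sec:sharp} treats the case $\kappa<0$.
\item Section \ref{sec:HS} applies the same proof to the Hilbert space equation of \cite{BV}.
\end{itemize}
The basic properties of the stochastic integral are recalled in Appendix \ref{sec:app}.

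\section{Preliminaries}\label{sec:pre}

The letter $C$ denotes constants which depend only on $p,q,\alpha,\beta$ and the smoothness indices, and $C_T$ may also depend on $T$. We write $\simeq$ for two-sided estimates with constants $C$.

\subsection{Fourier multipliers}
We give $\T$ the normalized Lebesgue measure, and write $\|\cdot\|_q$ for the norm of $L^q(\T)$ and $e_n(x)=e^{inx}$. For $j\geq0$ let $\Pol_j$ be the span of $\{e_n:2^j\leq|n|<2^{j+1}\}$, and let $\Pi_j$ be the Fourier projection onto $\Pol_j$. For a trigonometric polynomial $f$, a function $\psi$ on $\R$ and $\xi>0$ put
\[
T_\psi f=\sum_{n\in\Z}\psi(n)\hat f(n)e_n,\qquad
R_\xi f=\Big|\sum_{n\geq\xi}\hat f(n)e_n\Big|+\Big|\sum_{n\leq-\xi}\hat f(n)e_n\Big|.
\]
M.~Riesz's theorem \cite[Chapter VII]{Zyg} states that the projection onto the nonnegative frequencies is bounded on $L^q(\T)$. Reflection and multiplication by $e_n$ are isometries, so
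\begin{equation}\label{eq:riesz}
\|R_\xi f\|_q\leq C\|f\|_q,\qquad \xi>0.
\end{equation}

Suppose that $\psi$ is $C^1$ on $(0,\infty)$ and $\psi(-\xi)=\overline{\psi(\xi)}$. Let $N=2^j$. For $N\leq n<2N$ one has $\psi(n)=\psi(N)+\int_N^{2N}\one_{\{\xi\leq n\}}\psi'(\xi)\,d\xi$, and the conjugate formula holds for $\psi(-n)$. Inserting these in $T_\psi f$ gives, pointwise on $\T$,
\begin{equation}\label{eq:abel}
|T_\psi f|\leq|\psi(N)|\,R_Nf+\int_N^{2N}|\xi\psi'(\xi)|\,R_\xi f\,\frac{d\xi}{\xi},\qquad f\in\Pol_j.
\end{equation}

\subsection{Function spaces}
Let $\lb\xi\rb=(1+\xi^2)^{1/2}$ and $J^r=(1-\Delta)^{r/2}$ for $r\in\R$. The spaces $H^{r,q}=H^{r,q}(\T)$ and $B^r_{q,p}=B^r_{q,p}(\T)$ consist of the periodic distributions for which
\[
\|f\|_{H^{r,q}}=\|J^rf\|_q,\qquad
\|f\|_{B^r_{q,p}}=\Big(|\hat f(0)|^p+\sum_{j\geq0}2^{jrp}\|\Pi_jf\|_q^p\Big)^{1/p},
\]
respectively, are finite, see \cite[Section 3.5]{ST}. From \eqref{eq:riesz} and \eqref{eq:abel} with $\psi=\lb\cdot\rb^r$ and $\psi=b$ we get
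\begin{equation}\label{eq:bern}
\|J^rf\|_q\leq C2^{jr}\|f\|_q,\qquad \|Bf\|_q\leq C2^j\|f\|_q,\qquad f\in\Pol_j.
\end{equation}
In particular $B^\sigma_{q,p}\hookrightarrow H^{s,q}$ for $\sigma>s$. Since $\|\cdot\|_1\leq\|\cdot\|_q\leq\|\cdot\|_\infty$, we also have
\begin{equation}\label{eq:trivial}
\sup_{n\in\Z}\,\lb n\rb^r|\hat f(n)|\leq\|f\|_{H^{r,q}}\leq\sum_{n\in\Z}\lb n\rb^r|\hat f(n)|.
\end{equation}

\subsection{Solution concepts}
Let $W$ be a Brownian motion with respect to a complete filtration $(\F_t)_{t\geq0}$ on $(\Omega,\F,\Prob)$. In particular, $W$ is independent of $\F_0$. Let $s\in\R$ and $u_0\in L^p(\Omega,\F_0;H^{s,q})$. The notion of solution is that of \cite{BV}.

\begin{definition}\label{def:sol}
A strongly measurable adapted process $U:[0,T]\times\Omega\to H^{s,q}$ is an {\em $L^p(H^{s,q})$-solution of \eqref{eq:SPDE} on $[0,T]$} if
\begin{enumerate}[(i)]
\item $U\in L^p((0,T)\times\Omega;H^{s+2,q})$;
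\item $J^sBU\in L^q(\T;L^2(0,T))$ almost surely;
\item almost surely, for all $t\in[0,T]$, one has in $H^{s,q}$
\begin{equation}\label{eq:strong}
U(t)+\int_0^tAU(\theta)\,d\theta=u_0+\int_0^t2BU(\theta)\,dW(\theta).
\end{equation}
\end{enumerate}
A solution on $[0,t_0)$ is a process which is a solution on $[0,T]$ for every $T<t_0$.
\end{definition}

Put $S(t)=T_{m(t,\cdot)}$ and $U_j(t)=S(t)\Pi_ju_0$ for $j\geq 0$.

\begin{lemma}\label{lem:series}
Let $T\in(0,\infty)$.
\begin{enumerate}[$(1)$]
\item Every $L^p(H^{s,q})$-solution on $[0,T]$ has the Fourier coefficients $m(t,n)\hat u_0(n)$. Hence there is at most one.
\item Suppose that $\sum_jU_j$ converges in both of the spaces
\[
L^p(\Omega;C([0,T];H^{s,q}))\quad\text{and}\quad L^p((0,T)\times\Omega;H^{s+2,q}),
\]
and that $\sum_jJ^sBU_j$ converges in $L^p(\Omega;L^q(\T;L^2(0,T)))$. Then the process $U=\hat u_0(0)+\sum_jU_j$ is an $L^p(H^{s,q})$-solution on $[0,T]$.
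\end{enumerate}
\end{lemma}

\begin{proof}
The $n$-th Fourier coefficient of \eqref{eq:strong} is the scalar equation
\[
dv=-n^2v\,dt+2b(n)v\,dW,\qquad v(0)=\hat u_0(n).
\]
By It\^o's formula its unique solution is $m(t,n)\hat u_0(n)$. This proves (1). It also shows that the partial sums in (2), which have finitely many modes, satisfy \eqref{eq:strong} with their own initial values. The three limits in (2) are $U$, $U$ and $J^sBU$, as one sees from their Fourier coefficients. They allow us to pass to the limit in each term of \eqref{eq:strong}, using \eqref{eq:ito} for the stochastic integral.
\end{proof}

\section{Well-posedness in the $L^p(L^q)$-setting}\label{sec:well}

\begin{theorem}\label{thm:well}
Let $p,q\in(1,\infty)$, $s\in\R$ and $\sigma=s+2-\frac2p$. Assume that
\[
2\alpha^2+2\beta^2(p-1)<1.
\]
Then \eqref{eq:SPDE} has a unique $L^p(H^{s,q})$-solution $U$ on $[0,\infty)$ for each initial value $u_0\in L^p(\Omega,\F_0;B^\sigma_{q,p})$. For all $T<\infty$ it satisfies
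\begin{align}
\|U\|_{L^p((0,T)\times\Omega;H^{s+2,q})}&\leq C_T\|u_0\|_{L^p(\Omega;B^\sigma_{q,p})},\label{eq:Lp}\\
\|U\|_{L^p(\Omega;C([0,T];B^\sigma_{q,p}))}&\leq C\|u_0\|_{L^p(\Omega;B^\sigma_{q,p})}.\label{eq:trace}
\end{align}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 5.1(i)]{BV}, where \eqref{eq:trace} is obtained if $q\geq2$ and $p>2$, or $p=q=2$. The space $B^\sigma_{2,p}$ on the right-hand side of that estimate in \cite{BV} is a misprint for $B^\sigma_{q,p}$, as one sees at $t=0$.
\end{remark}

The probabilistic input is the following scalar lemma. It holds for either sign of $\kappa$.

\begin{lemma}\label{lem:scalar}
Let $c<\kappa$ be a real number, and put
\[
M(\xi)=\sup_{t\geq0}e^{c\xi^2t}\big(|m(t,\xi)|+|\xi\partial_\xi m(t,\xi)|\big),\qquad\xi>0.
\]
Then $\|M(\xi)\|_{L^p(\Omega)}$ is finite and does not depend on $\xi$.
\end{lemma}

\begin{proof}
Let $z=\beta+i\alpha$, $\theta=\xi^2t$ and $w(\theta)=\xi W(\theta/\xi^2)$. Then $w$ is a standard Brownian motion, and
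\[
m=e^{2zw(\theta)-(1+2z^2)\theta},\qquad
\xi\partial_\xi m=\big(2zw(\theta)-2(1+2z^2)\theta\big)m.
\]
Hence the law of $M(\xi)$ does not depend on $\xi$. For $\eps>0$ we use \eqref{eq:moment} and the bound $1+\theta+|w|\leq C_\eps e^{\eps\theta}(e^{\eps w}+e^{-\eps w})$ to get
\[
M(\xi)\leq C_\eps\sum_{\gamma=2\beta\pm\eps}\ \sup_{\theta\geq0}e^{\gamma w(\theta)-\nu\theta},
\qquad \nu=2p\beta^2+\kappa-c-\eps.
\]
As $\eps\downarrow0$, $2\nu-p\gamma^2$ tends to $2(\kappa-c)>0$. So we can fix $\eps>0$ and $\rho>p$ such that $\rho\gamma^2\leq2\nu$ for both values of $\gamma$. Then $e^{\rho(\gamma w(\theta)-\nu\theta)}$ is a positive supermartingale starting at $1$, and the maximal inequality gives
\[
\Prob\Big(\sup_{\theta\geq0}e^{\gamma w(\theta)-\nu\theta}>a\Big)\leq a^{-\rho},\qquad a>0.
\]
Since $\rho>p$, both suprema belong to $L^p(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:well}]
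Let $M$ be as in Lemma \ref{lem:scalar} with $c=\kappa/2>0$.

\smallskip
{\em Step 1} - One block.
For $j\geq0$ and $N=2^j$ put
\[
Z_j=M(N)+\int_N^{2N}M(\xi)\,\frac{d\xi}{\xi}.
\]
Let $f\in\Pol_j$. Since $e^{c4^jt}\leq e^{c\xi^2t}$ for $\xi\geq N$, inequality \eqref{eq:abel} with $\psi=m(t,\cdot)$ gives
\[
e^{c4^jt}|S(t)f|\leq M(N)R_Nf+\int_N^{2N}M(\xi)R_\xi f\,\frac{d\xi}{\xi}.
\]
The right-hand side does not depend on $t$. By \eqref{eq:riesz}, almost surely,
\begin{equation}\label{eq:block}
\Big\|\sup_{t\geq0}e^{c4^jt}|S(t)f|\Big\|_q\leq CZ_j\|f\|_q\qquad\text{for all }f\in\Pol_j.
\end{equation}
By Lemma \ref{lem:scalar} and Minkowski's inequality, $\|Z_j\|_{L^p(\Omega)}\leq C$. Moreover, $Z_j$ is a function of $W$, and so it is independent of $u_0$. Therefore the random variables $y_j=2^{j\sigma}Z_j\|\Pi_ju_0\|_q$ satisfy
\begin{equation}\label{eq:y}
\E\sum_{j\geq0}y_j^p\leq C\,\E\|u_0\|_{B^\sigma_{q,p}}^p.
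\end{equation}

\smallskip
{\em Step 2} - Summation.
Let $V=\sum_{j\in F}U_j$ with $F$ finite. We claim that, almost surely,
\begin{equation}\label{eq:three}
\sup_{t\geq0}\|V(t)\|_{B^\sigma_{q,p}}^p+\|V\|_{L^p(\R_+;H^{s+2,q})}^p+\|J^sBV\|_{L^q(\T;L^2(\R_+))}^p\leq C\sum_{j\in F}y_j^p.
\end{equation}
For the first term this is immediate, because $2^{j\sigma}\|U_j(t)\|_q\leq Cy_j$ by \eqref{eq:block}.

For the second term let $k(\theta)=\theta^{1/p}e^{-c\theta}$. By \eqref{eq:bern} and \eqref{eq:block},
\[
t^{1/p}\|U_j(t)\|_{H^{s+2,q}}\leq Ck(4^jt)y_j.
\]
As $k(\theta)\leq C\min\{\theta^{1/p},\theta^{-1}\}$, we have $\sum_jk(4^jt)\leq C$ and $\int_0^\infty k(4^jt)\frac{dt}{t}\leq C$. Hence H\"older's inequality gives
\[
\int_0^\infty\Big(\sum_{j\in F}k(4^jt)y_j\Big)^p\,\frac{dt}{t}
\leq C\int_0^\infty\sum_{j\in F}k(4^jt)y_j^p\,\frac{dt}{t}\leq C\sum_{j\in F}y_j^p.
\]

For the third term apply \eqref{eq:block} to $f=J^sB\Pi_ju_0$. The function $t\mapsto e^{-c4^jt}$ has norm $C2^{-j}$ in $L^2(\R_+)$, so by \eqref{eq:bern},
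\[
\|J^sBU_j\|_{L^q(\T;L^2(\R_+))}\leq C2^{-j}Z_j\,2^{j(s+1)}\|\Pi_ju_0\|_q=C2^{-j(\sigma-s)}y_j.
\]
Since $\sigma>s$, the triangle inequality and H\"older's inequality complete the proof of \eqref{eq:three}.

\smallskip
{\em Step 3} - Conclusion.
By \eqref{eq:y} and \eqref{eq:three}, the series in Lemma \ref{lem:series}(2) satisfy the Cauchy criterion, and $\sum_jU_j$ even converges in $L^p(\Omega;C([0,T];B^\sigma_{q,p}))$. Thus $U=\hat u_0(0)+\sum_jU_j$ is the unique solution. The same two inequalities give \eqref{eq:Lp} and \eqref{eq:trace}. Only the constant term $\hat u_0(0)$ makes the constant in \eqref{eq:Lp} depend on $T$.
\end{proof}

\section{Sharpness of the condition in the $L^p(L^q)$-setting}\label{sec:sharp}

We now take $\kappa<0$ and consider the smooth initial values
\begin{equation}\label{eq:u0}
u_0=\sum_{n\neq0}e^{\lambda|n|-n^2}e_n,\qquad\lambda\geq0.
\end{equation}
The one used in \cite{BV} has $\lambda=0$. Put $s_*=-\frac1p$ if $\beta\neq0$, and $s_*=\frac1q-1$ if $\beta=0$.

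\begin{theorem}\label{thm:sharp}
Let $p,q\in(1,\infty)$ and $s\in\R$. Assume that $2\alpha^2+2\beta^2(p-1)>1$, and put $\tau=(2\alpha^2+2\beta^2(p-1)-1)^{-1}$. Let $u_0$ be given by \eqref{eq:u0}.
\begin{enumerate}[(i)]
\item Problem \eqref{eq:SPDE} has a unique $L^p(H^{s,q})$-solution $U$ on $[0,\tau)$. It has none on $[0,T]$ if $T>\tau$.
\item If $\lambda>0$, then
\begin{align}
\limsup_{t\uparrow\tau}\|U(t)\|_{L^p(\Omega;H^{s,q})}&=\infty,\label{eq:blow1}\\
\|U\|_{L^p((0,\tau)\times\Omega;H^{s+2,q})}&=\infty.\label{eq:blow2}
\end{align}
\item If $\lambda=0$, then \eqref{eq:blow1} holds if and only if $s\geq s_*$, and \eqref{eq:blow2} holds if and only if $s+2-\frac2p\geq s_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) already gives ill-posedness for all $s$ and $q$. Part (iii) is the corrected form of the blow-up assertions in \cite[Theorems 4.1(ii) and 5.1(ii)]{BV}. The lower bound used there for the $H^{s+2,2}$-norm is, at $t=\tau$ and for $\beta>0$, comparable to $\int_0^\infty(1+w)^{(s+2)p}\,dw$. This integral diverges only when $s+2\geq-\frac1p$.
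\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $v_n(t)=m(t,n)\hat u_0(n)$ and $\delta=1+\kappa t=1-t/\tau$.

(i): Given $T<\tau$, choose $c<\kappa$ with $1+cT>0$. Since $c<0$, we have
\[
\sup_{t\leq T}|v_n(t)|\leq M(|n|)e^{\lambda|n|-(1+cT)n^2},\qquad n\neq0.
\]
By Lemma \ref{lem:scalar}, the $L^p(\Omega)$-norm of the left-hand side decays faster than any power of $|n|$. So the series in Lemma \ref{lem:series}(2) converge absolutely, mode by mode, and there is a unique solution on $[0,T]$.

By Lemma \ref{lem:series}(1), \eqref{eq:trivial} and \eqref{eq:moment}, a solution on any interval satisfies
\begin{equation}\label{eq:lower}
\|U(t)\|_{L^p(\Omega;H^{r,q})}\geq\lb n\rb^r\|v_n(t)\|_{L^p(\Omega)}=\lb n\rb^re^{\lambda n-\delta n^2},\qquad n\geq1,\ r\in\R.
\end{equation}
For every $t>\tau$ we have $\delta<0$, so the right-hand side is unbounded in $n$. This excludes a solution on $[0,T]$ with $T>\tau$.

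\smallskip
(ii): For $\tau-\tau n^{-2}<t<\tau$, the right-hand side of \eqref{eq:lower} is at least $\lb n\rb^re^{\lambda n-1}$. The quantities in \eqref{eq:blow1} and \eqref{eq:blow2} are therefore at least $\lb n\rb^se^{\lambda n-1}$ and $(\tau n^{-2})^{1/p}\lb n\rb^{s+2}e^{\lambda n-1}$, respectively. Now let $n\to\infty$.

\smallskip
(iii), the case $\beta\neq0$: Fix $r\in\R$ and $t\in[\tau/2,\tau)$. Let $\varphi$ be the density of $W(t)$, and put
\[
h=2p\beta t,\qquad g_n(w)=\varphi(w-nh)^{1/p},\qquad a_n=\lb n\rb^re^{-\delta n^2}.
\]
Then $g_n(w)/g_0(w)=e^{2\beta nw-2p\beta^2n^2t}$. So by \eqref{eq:moment},
\[
\lb n\rb^r|v_{\pm n}(t)|=a_n\,\frac{g_n(W(t))}{g_0(W(t))},\qquad n\geq1.
\]
Since $g_0^p=\varphi$, it follows from \eqref{eq:trivial} that
\[
\int_\R\sup_{n\geq1}(a_ng_n)^p\,dw\leq\E\|U(t)\|_{H^{r,q}}^p\leq2^p\int_\R\Big(\sum_{n\geq1}a_ng_n\Big)^p\,dw.
\]
The intervals $\{|w-nh|<|h|/2\}$ are disjoint, so the first integral is at least $\Prob(|W(t)|<|h|/2)\sum_na_n^p$. By H\"older's inequality the last integral is at most $\|\sum_ng_n\|_\infty^{p-1}\|g_0\|_{L^1(\R)}\sum_na_n^p$. As $t$ and $|h|$ stay in compact subsets of $(0,\infty)$, we obtain
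\[
\E\|U(t)\|_{H^{r,q}}^p\simeq\sum_{n\geq1}n^{rp}e^{-p\delta n^2},\qquad t\in[\tau/2,\tau).
\]
With $r=s$, this is unbounded as $\delta\downarrow0$ exactly when $sp\geq-1$. With $r=s+2$, its integral over $\delta\in(0,\frac12)$ is comparable to $\sum_nn^{(s+2)p-2}$, which diverges exactly when $s+2-\frac2p\geq-\frac1p$. The interval $(0,\tau/2)$ gives a finite contribution to \eqref{eq:blow2} by (i).

\smallskip
(iii), the case $\beta=0$: Now $v_n(t)=e^{-\delta n^2}e^{2i\alpha nW(t)}$ for $n\neq0$. Thus $U(t)$ is a translate of $e^{\delta\Delta}\mu$, where $\mu=\sum_{n\neq0}e_n$, and the question is deterministic.

The heat semigroup is contractive on the reflexive space $H^{s,q}$, so \eqref{eq:blow1} fails if and only if $\mu\in H^{s,q}$. For $-1<s<0$, $J^s\mu$ is an integrable function which is continuous for $x\neq0$ and asymptotic to a positive multiple of $|x|^{-1-s}$ at $0$, see \cite[Section V.2]{Zyg}. Since the spaces $H^{s,q}$ decrease with $s$, it follows that $\mu\in H^{s,q}$ if and only if $s<\frac1q-1$.

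For \eqref{eq:blow2} we use the heat semigroup description of Besov spaces: the integral $\int_0^1\|e^{\delta\Delta}f\|_{H^{s+2,q}}^p\,d\delta$ is finite if and only if $f\in B^{s+2-2/p}_{q,p}$, see \cite[Theorem 1.14.5]{Tr} and \cite[Sections 3.5.4 and 3.6.1]{ST}. By \eqref{eq:riesz} and the usual estimate for the Dirichlet kernel,
\[
\|\Pi_j\mu\|_q\simeq\Big\|\sum_{2^j\leq n<2^{j+1}}e_n\Big\|_q\simeq2^{j(1-1/q)}.
\]
Hence \eqref{eq:blow2} fails if and only if $s+2-\frac2p<\frac1q-1$.
\end{proof}

\section{Well-posedness in Hilbert spaces}\label{sec:HS}

Let $G$ be a skew-adjoint operator on a separable Hilbert space $X$. We consider \eqref{eq:SPDE} with $A=G^*G$ and $B=\alpha G+\beta|G|$. An {\em $L^p(X)$-solution} is defined as in Definition \ref{def:sol}, with $X$ and $D(A)$ in place of $H^{s,q}$ and $H^{s+2,q}$, and with $BU\in L^2(0,T;X)$ in (ii). Let $X_p=(X,D(A))_{1-1/p,p}$.

The next result contains \cite[Theorems 3.6 and 3.9]{BV}. For $1<p<2$, the estimate of the second term was left open there.

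\begin{theorem}\label{thm:HS}
Let $p\in(1,\infty)$ and assume that $2\alpha^2+2\beta^2(p-1)<1$. Then \eqref{eq:SPDE} has a unique $L^p(X)$-solution $U$ on $[0,\infty)$ for each $u_0\in L^p(\Omega,\F_0;X_p)$. For all $T<\infty$ it satisfies
\[
\|U\|_{L^p((0,T)\times\Omega;D(A))}+\|U\|_{L^p(\Omega;C([0,T];X_p))}\leq C_T\|u_0\|_{L^p(\Omega;X_p)}.
\]
\end{theorem}

\begin{proof}
After complexifying $X$ if necessary, $L=-iG$ is self-adjoint, $A=L^2$ and $B=b(L)$. Let $\Pi_{-1}$ and $\Pi_j$, $j\geq0$, be the spectral projections of $L$ for the sets $\{|\xi|<1\}$ and $\{2^j\leq|\xi|<2^{j+1}\}$. Interpolation of weighted sequence spaces \cite[Theorem 5.6.1]{BL} gives
\[
\|x\|_{X_p}^p\simeq\sum_{j\geq-1}2^{j\sigma p}\|\Pi_jx\|^p,\qquad\sigma=2-\tfrac2p.
\]
On the range of $\Pi_j$ the operators $A$ and $B$ commute and have norms at most $C4^j$ and $C2^j$. So the projected equation has the unique solution $U_j(t)=m(t,L)\Pi_ju_0$. This proves uniqueness.

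Let $c=\kappa/2$, let $Z_j$ for $j\geq0$ be as in the proof of Theorem \ref{thm:well}, and let $Z_{-1}=e^{cT}\sup_{t\leq T}e^{2|\beta W(t)|}\in L^p(\Omega)$. For $t\leq T$ and $\xi$ in the $j$-th spectral set one has $|m(t,\xi)|\leq Z_je^{-c4^jt}$. This follows from the fundamental theorem of calculus in $\xi$ if $j\geq0$, and from \eqref{eq:moment} if $j=-1$. Hence
\[
\|m(t,L)\Pi_jx\|\leq Z_je^{-c4^jt}\|\Pi_jx\|,\qquad x\in X,\ t\leq T,\ j\geq-1.
\]
With this in place of \eqref{eq:block}, the estimate \eqref{eq:y} and Steps 2 and 3 of the proof of Theorem \ref{thm:well} apply on $[0,T]$ with $s=0$. The third norm in \eqref{eq:three} becomes $\|BV\|_{L^2(0,T;X)}$, and \eqref{eq:ito} becomes the Burkholder--Davis--Gundy inequality in $X$.
\end{proof}

\appendix

\section{Stochastic integrals in $L^q$-spaces}\label{sec:app}

As in \cite{BV}, the integral in \eqref{eq:strong} is the one constructed in \cite{NVW07}. We use only the following facts, which are contained in \cite[Theorem 3.6, Corollary 3.11 and Theorem 5.9]{NVW07} combined with Doob's inequality.

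\begin{proposition}
Let $p,q\in(1,\infty)$. Let $\phi:[0,T]\times\Omega\to L^q(\T)$ be strongly measurable and adapted, with $\phi\in L^q(\T;L^2(0,T))$ almost surely. Then $\int_0^\cdot\phi\,dW$ exists as a continuous $L^q(\T)$-valued process, the integral commutes with bounded linear functionals, and
\begin{equation}\label{eq:ito}
\E\sup_{t\leq T}\Big\|\int_0^t\phi\,dW\Big\|_q^p\leq C\,\E\|\phi\|_{L^q(\T;L^2(0,T))}^p.
\end{equation}
\end{proposition}

Integrals in $H^{s,q}$ are defined through the isometry $J^s:H^{s,q}\to L^q(\T)$.

\end{document}
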